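\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathbf D}
\newcommand{\LL}{\mathbf L}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Derived equivalent orbifolds]{Cohomology and Picard varieties of derived equivalent orbifolds: a short proof}
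\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Derived equivalent smooth projective varieties have the same column sums in their Hodge diamonds \cite{Orlov}, and by a theorem of Popa and Schnell \cite{PS} their Picard varieties are isogenous. For a variety $X$ with quotient singularities, Kawamata's work \cite{Kawamata} leads one to use the category $\D(\X)=\D^b(\mathrm{Coh}(\X))$ of its canonical smooth Deligne--Mumford stack, or orbifold. Popa \cite{Popa} extended both statements to this setting. The purpose of this note is to give a short proof of his theorem.

\begin{maintheorem}[Popa]
Let $\X$ and $\Y$ be the orbifolds of two $n$-dimensional normal complex projective varieties with quotient singularities. If $\D(\X)\simeq\D(\Y)$, the following hold.

\noindent
{\rm (i)} For $-n\le i\le n$, with $p$ and $q$ running over the rational numbers,
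$$\bigoplus_{p-q=i}H^{p,q}_{\orb}(\X)\simeq\bigoplus_{p-q=i}H^{p,q}_{\orb}(\Y).$$

\noindent
{\rm (ii)} There is an isogeny $\Pic^0(\Y)\to\Pic^0(\X)$, and so $h^{0,1}_{\orb}(\X)=h^{0,1}_{\orb}(\Y)$.
\end{maintheorem}

In \cite{Popa}, part (i) rests on an orbifold Mukai vector and the Grothendieck--Riemann--Roch theorem for stacks. It can also be deduced from the description of Hochschild homology in terms of the inertia stack. For this see \cite{Baranovsky}, \cite{ACH} in the case of global quotients, and \cite{HLP}, \cite{FPSS} in general, where the framework is that of dg categories or derived algebraic geometry. We follow this second route, but prove the required description by one computation with a Koszul complex. The comparison map is the Atiyah class map used for varieties by Markarian \cite{Markarian} and C\u ald\u araru \cite{Caldararu} (see also \cite{BF}), followed by restriction of forms to the inertia stack. It is defined globally, so nothing has to be glued.

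The larger saving is in (ii). Popa extends to orbifolds Rouquier's theorem on the invariance of $\Aut^0\times\Pic^0$, and then separates the two factors as in \cite{PS}, using the theorems of Chevalley and Fujiki--Matsumura--Nishi. For smooth varieties, Abuaf \cite[\S3]{Abuaf} found a much shorter argument, which is our starting point. If $\Phi$ is the equivalence, then $\Phi(L)$ has full support for some line bundle $L$, because line bundles generate the derived category. Hence $\Phi(L)$ has finite stabilizer in $\Pic^0(Y)$, while its orbit lies in a component of a moduli space of complexes isomorphic to $\Pic^0(X)$. (For a Hodge-theoretic proof of the numerical equality in the smooth case, see \cite{Abuaf2}.)

On an orbifold, line bundles need not generate. We use instead the bundles $F=T_{\X}^{\otimes k}\otimes L$. These can have many deformations besides their twists by $\Pic^0(\X)$. The new observation is that the other deformations play no role: since vector fields act on tensors by Lie derivative, a first order deformation of the identity functor can only twist $F$ by a line bundle. It follows that, for suitable $F$, the map
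$$M\longmapsto \det\Phi^{-1}\big(\Phi(F)\otimes M\big)\otimes(\det F)^{-1}$$
is an isogeny. The proof uses neither automorphism groups nor moduli spaces of complexes. Apart from standard foundational facts, the only input for Theorem A is Kawamata's representability theorem, which is needed in \cite{Popa} as well.

Part (i) is proved in \S1. The lemmas on the bundles $F$ are in \S2, and part (ii) is deduced from them in \S3.

\section{Hochschild homology for orbifolds}

\subsection{Orbifolds and their cohomology}\label{setup}
Let $\pi:\X\to X$ be the orbifold of a normal projective variety with quotient singularities. Analytically locally on $X$ we have $\X=[V/G]$, where $V\subset\CC^n$ is a ball centered at the origin and $G\subset \mathrm U(n)$ is a finite group without pseudo-reflections. The functor $\pi_*$ takes $G$-invariants, so it is exact on coherent sheaves. The map $\pi$ is an isomorphism over the smooth locus $U\subset X$, and the complement of $U$ in $\X$ has codimension at least two. Every object of $\D(\X)$ is isomorphic to a bounded complex of vector bundles \cite[Theorem 4.2]{Kawamata}, so traces and determinants are defined as on a smooth variety.

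The diagonal $\Delta:\X\to\X\times\X$ is a finite morphism, and we put $\OO_\Delta=\Delta_*\OO_{\X}$. The base change of $\Delta$ along itself is the inertia stack $\rho:\I\X\to\X$. Over a chart $V$ it is the disjoint union of the fixed loci $V^g$, $g\in G$; in particular it is smooth. Each connected component $\Z$ of $\I\X$ has an age $a(\Z)\in\QQ$, which is zero for the component $\X$ and positive for the others. By definition \cite{CR},
$$H^{p,q}_{\orb}(\X)=\bigoplus_{\Z}H^{p-a(\Z),\,q-a(\Z)}(\Z).$$
Here $H^{r,s}(\Z)=H^s(\Z,\Omega^r_{\Z})$ if $r,s$ are nonnegative integers, and it is zero otherwise. (These are also the Hodge components of the cohomology of the coarse space of $\Z$; see \cite[\S1]{Steenbrink}.) The age does not affect $p-q$, and only the component $\X$ contributes when $p=0$. Thus
\begin{equation}\label{columns}
\bigoplus_{p-q=i}H^{p,q}_{\orb}(\X)=\bigoplus_{r\ge0}H^{r-i}(\I\X,\Omega^r_{\I\X}),
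\qquad H^{0,1}_{\orb}(\X)=H^1(\X,\OO_{\X}).
\end{equation}

\subsection{Fourier--Mukai kernels}
Equivalences are $\CC$-linear and exact, and tensor products of complexes are derived. We freely use the projection formula and Tor-independent base change, which hold for our stacks by \cite[\S4]{HR}. The theorem of Kawamata \cite[Theorem 1.1]{Kawamata} states that every equivalence $\Phi:\D(\X)\to\D(\Y)$ is isomorphic to
$$\Phi_{\E}=\RR p_{2*}\big(p_1^*(-)\otimes\E\big)$$
for an object $\E\in\D(\X\times\Y)$, unique up to isomorphism.

For the rest of the paper we fix $\Phi=\Phi_{\E}$ and a quasi-inverse $\Psi=\Phi_{\E'}$, with $\E'\in\D(\Y\times\X)$. The composition $\Psi\circ\Phi$ has kernel $\E*\E'=\RR p_{13*}(p_{12}^*\E\otimes p_{23}^*\E')$, so uniqueness gives
\begin{equation}\label{inverse}
\E*\E'\simeq\OO_{\Delta_{\X}}\qquad\text{and}\qquad\E'*\E\simeq\OO_{\Delta_{\Y}}.
\end{equation}
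We identify $\Psi\circ\Phi$ with the identity by means of the first isomorphism.

\subsection{Self-intersection of the diagonal}
Put $C_{\X}=\LL\Delta^*\OO_\Delta$. Its hypercohomology is the Hochschild homology of $\X$. The following is the known orbifold Hochschild--Kostant--Rosenberg isomorphism, with a direct proof.

\begin{proposition}\label{hkr}
In $\D(\X)$ one has $C_{\X}\simeq\bigoplus_{r\ge0}\rho_*\Omega^r_{\I\X}[r]$.
\end{proposition}

\begin{proof}
Recall that the Atiyah class $K\to K\otimes\Omega^1[1]$ of a coherent sheaf $K$ is the class of its sequence of first jets. On a chart where $K$ has a free resolution with differential $\partial$, it is represented up to sign by the matrix of $1$-forms $d\partial$; see \cite[\S10.1]{HL}.

Take the Atiyah class of $\OO_\Delta$, project $\Omega^1_{\X\times\X}$ onto $p_1^*\Omega^1_{\X}$, and apply $\LL\Delta^*$. This gives $\theta:C_{\X}\to C_{\X}\otimes\Omega^1_{\X}[1]$. Let $\theta^r$ be its $r$-th iterate, followed by the wedge product. The complex $C_{\X}$ has no cohomology in positive degrees, and $\mathcal H^0(C_{\X})=\rho_*\OO_{\I\X}$ because $\Delta$ is affine. Truncation and pullback of forms therefore give morphisms
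$$\varphi_r:\ C_{\X}\xrightarrow{\ \theta^r\ }C_{\X}\otimes\Omega^r_{\X}[r]\longrightarrow\rho_*\OO_{\I\X}\otimes\Omega^r_{\X}[r]\longrightarrow\rho_*\Omega^r_{\I\X}[r].$$
It suffices to show that each $\varphi_r$ induces an isomorphism on $\mathcal H^{-r}$, and this can be checked on an analytic chart $V$.

On $V\times V$ the sheaf $\OO_\Delta$ is the direct sum, over $g\in G$, of the structure sheaves of the graphs $\{(x,y): x=gy\}$. All the maps above respect this sum. Fix $g$, and choose linear coordinates in which $g=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, with $\lambda_j=1$ exactly for $j\le m$. The structure sheaf of the graph is resolved by the Koszul complex on generators $e_1,\dots,e_n$ with differential
$$\partial=\sum_j(x_j-\lambda_jy_j)\,\iota_j,$$
where $\iota_j$ is contraction with the dual of $e_j$. Hence $\theta=\pm\sum_j\iota_j\otimes dx_j$.

Setting $y=x$ turns $\partial$ into $\sum_{j>m}(1-\lambda_j)x_j\,\iota_j$, and $x_{m+1},\dots,x_n$ is a regular sequence defining $V^g$. So the $g$-summand of $\mathcal H^{-r}(C_{\X})$ is the free $\OO_{V^g}$-module on the elements $e_{j_1}\wedge\dots\wedge e_{j_r}$ with $j_1<\dots<j_r\le m$. The map $\varphi_r$ sends these to the forms $\pm\, r!\,dx_{j_1}\wedge\dots\wedge dx_{j_r}$, which are a basis of $\Omega^r_{V^g}$.
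\end{proof}

\begin{proof}[Proof of Theorem A(i)]
We use the usual argument for the invariance of Hochschild homology. Regard $\E'$ as an object on $\X\times\Y$ by exchanging the factors. Restricting \eqref{inverse} to the diagonals, we obtain by base change
$$C_{\X}\simeq\RR p_{1*}(\E\otimes\E')\qquad\text{and}\qquad C_{\Y}\simeq\RR p_{2*}(\E\otimes\E').$$
Hence $H^{-i}(\X,C_{\X})\simeq H^{-i}(\X\times\Y,\E\otimes\E')\simeq H^{-i}(\Y,C_{\Y})$. By Proposition \ref{hkr} and \eqref{columns}, the outer terms are the two sides of (i).
\end{proof}

\section{Tensor bundles on an orbifold}

By a \emph{tensor bundle} we mean a bundle $T_{\X}^{\otimes k}\otimes L$, with $k\ge0$ and $L$ a line bundle on $\X$.

\subsection{Transforms with full support}
The first lemma combines Abuaf's support argument \cite[\S3]{Abuaf} with Kawamata's use of tensor powers of $T_{\X}$ in the proof of \cite[Theorem 4.2]{Kawamata}.

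\begin{lemma}\label{support}
There is a tensor bundle $F$ on $\X$ such that some cohomology sheaf of $\Phi(F)$ has positive rank. For any such $F$, the map
$$H^1(\Y,\OO_{\Y})\longrightarrow\Ext^1\big(\Phi(F),\Phi(F)\big),\qquad a\longmapsto\id\otimes a,$$
is injective.
\end{lemma}

\begin{proof}
Fix an ample line bundle $A$ on $X$, and put $F_{k,m}=T_{\X}^{\otimes k}\otimes\pi^*A^{-m}$. Suppose that all the $\Phi(F_{k,m})$ have torsion cohomology. As there are countably many of them, some smooth point $y\in Y$ lies outside all their supports. Let $H=\mathcal H^j(\Psi(\OO_y))$ be the lowest nonzero cohomology sheaf of $\Psi(\OO_y)$. Then, for all $k$ and $m$,
$$\Hom(F_{k,m},H)=\Hom\big(F_{k,m},\Psi(\OO_y)[j]\big)=\Hom\big(\Phi(F_{k,m}),\OO_y[j]\big)=0.$$
Choose a point $x$ at which the fiber $H(x)$ is nonzero. Its stabilizer $G$ acts faithfully on $T_x\X$, so by Burnside's theorem \cite[Problem 2.37]{FH} every irreducible representation of $G$ occurs in a tensor power of $T_x\X$. Thus $\Hom_G((T_x\X)^{\otimes k},H(x))\neq0$ for some $k$. Since $\pi_*$ is exact, the coherent sheaf $\pi_*\mathcal Hom(T_{\X}^{\otimes k},H)$ is nonzero, and its twist by $A^m$ has a nonzero section for $m\gg0$. This says that $\Hom(F_{k,m},H)\ne0$, a contradiction.

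Now let $Q$ be a cohomology sheaf of $\Phi(F)$ of positive rank, and represent $a$ by an extension $0\to\OO_{\Y}\to N_a\to\OO_{\Y}\to0$. If $\id_{\Phi(F)}\otimes a=0$, then $\Phi(F)\otimes N_a\to\Phi(F)$ has a section. Since $N_a$ is locally free, passing to cohomology sheaves gives a section of $Q\otimes N_a\to Q$. Hence $\id_Q\otimes a=0$ in $\Ext^1(Q,Q)$. Taking the trace yields $\rk(Q)\cdot a=0$, so $a=0$.
\end{proof}

\subsection{First order deformations of the identity}
A class $\xi\in\Ext^1(\OO_\Delta,\OO_\Delta)$ on $\X\times\X$ is a morphism of kernels $\OO_\Delta\to\OO_\Delta[1]$. It therefore induces a class $\xi_F\in\Ext^1(F,F)$ for every $F\in\D(\X)$.

\begin{lemma}\label{scalar}
If $F$ is a tensor bundle, then $\xi_F=\id_F\otimes b$ for some $b\in H^1(\X,\OO_{\X})$.
\end{lemma}

\begin{proof}
Write $\mathcal End(F)=\OO_{\X}\oplus W$, with $W$ the bundle of traceless endomorphisms. We must show that the component of $\xi_F$ in $H^1(\X,W)$ vanishes. It is enough to do so on the smooth variety $U$ of \S\ref{setup}, because a splitting over $U$ of an extension of $\OO_{\X}$ by $W$ extends to $\X$ by Hartogs' theorem.

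Represent $\xi$ by an extension of $\OO_\Delta$ by itself. Over $U\times U$ it is supported on the diagonal, so we may view it as an extension
$$0\longrightarrow\OO_U\longrightarrow K\longrightarrow\OO_U\longrightarrow0$$
of sheaves of $\OO_U$-bimodules, with $p_2^*$ acting on the left and $p_1^*$ on the right. Then $\xi_F|_U$ is the class of the extension of left modules
\begin{equation}\label{extension}
0\longrightarrow F\longrightarrow K\otimes_{\OO_U}F\longrightarrow F\longrightarrow0.
\end{equation}

Let $F=T_{\X}^{\otimes k}\otimes L$. Cover $U$ by open sets $U_i$ on which $L$ has a generator $\ell_i$ and $1$ has a lift $e_i\in K(U_i)$. For a function $f$, the section
$$v(f)=e_if-fe_i$$
lies in the subsheaf $\OO_U\subset K$, and $v(fg)=v(f)g+fv(g)$. The differences $b_{ij}=e_j-e_i$ also lie in this subsheaf, where the two actions agree. So $v$ is independent of $i$, and is a vector field on $U$. (The pair $(v,(b_{ij}))$ is the classical description of a Hochschild class of degree one.)

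The Lie derivative along $v$ acts on $T_U^{\otimes k}$. Define operators $D_i$ on $F|_{U_i}$ by $D_i(t\otimes\ell_i)=\mathrm{Lie}_v(t)\otimes\ell_i$. Writing $\ell_i=u_{ij}\ell_j$, we have
$$D_i(fs)=fD_i(s)+v(f)s\qquad\text{and}\qquad D_j-D_i=u_{ij}^{-1}v(u_{ij})\cdot\id_F.$$
Since $e_i\otimes fs=f(e_i\otimes s)+v(f)s$, the first identity shows that
$$\sigma_i(s)=e_i\otimes s-D_i(s)$$
is an $\OO$-linear splitting of \eqref{extension} over $U_i$. By the second, $\xi_F|_U$ is represented by the cocycle
$$\sigma_j-\sigma_i=\big(b_{ij}-u_{ij}^{-1}v(u_{ij})\big)\cdot\id_F,$$
whose traceless part is zero.
\end{proof}

\section{The isogeny of Picard varieties}

A line bundle on $\X\times S$ descends to $X\times S$ exactly when the stabilizers act trivially on its fibers, and the characters by which they act are locally constant on $S$. Hence $\Pic^0(\X)=\Pic^0(X)$. As $X$ is a normal complex projective variety, this is an abelian variety, it carries a Poincar\'e bundle, and its tangent space at the origin is $H^1(X,\OO_X)=H^1(\X,\OO_{\X})$; see \cite{Kleiman}. By \eqref{columns} its dimension is $h^{0,1}_{\orb}(\X)$. The next statement therefore proves Theorem A(ii).

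\begin{theorem}\label{isogeny}
Let $F$ be a tensor bundle as in Lemma \ref{support}. Then
$$\delta:\Pic^0(\Y)\longrightarrow\Pic^0(\X),\qquad M\longmapsto\det\Psi\big(\Phi(F)\otimes M\big)\otimes(\det F)^{-1},$$
is an isogeny.
\end{theorem}

\begin{proof}
Consider the linear map
$$\kappa:H^1(\Y,\OO_{\Y})\longrightarrow\Ext^1(F,F),\qquad a\longmapsto\Psi(\id_{\Phi(F)}\otimes a).$$
It is injective by Lemma \ref{support}. For $M\in\D(\Y)$, the functor $\Psi(\Phi(-)\otimes M)$ has kernel $(\E\otimes p_2^*M)*\E'$, functorially in $M$. Applying this to $a:\OO_{\Y}\to\OO_{\Y}[1]$ and using \eqref{inverse}, we find that $\kappa(a)=\xi_F$ for some $\xi\in\Ext^1(\OO_\Delta,\OO_\Delta)$. By Lemma \ref{scalar}, $\kappa(a)$ has the form $\id_F\otimes b$, whose trace is $\rk(F)\cdot b$. Therefore
$$\tr\circ\,\kappa:H^1(\Y,\OO_{\Y})\longrightarrow H^1(\X,\OO_{\X})$$
is injective.

We check that $\delta$ is a homomorphism with this differential. Let $B=\Pic^0(\Y)$, and let $\mathcal P$ be a Poincar\'e bundle on $\Y\times B$. Apply $\Psi$ relative to $B$ to get
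$$\F=\RR p_{\X\times B\,*}\big(\Phi(F)\otimes\mathcal P\otimes\E'\big)\in\D(\X\times B),$$
where the three factors are pulled back to $\Y\times\X\times B$. By base change, the derived fiber of $\F$ over $M\in B$ is $\Psi(\Phi(F)\otimes M)$; over the origin it is $F$. The line bundle $\det\F$ thus shows that $\delta$ is a morphism to $\Pic(\X)$ preserving the origin. Hence it is a homomorphism of abelian varieties $B\to\Pic^0(\X)$.

Restrict $\F$ along a tangent vector $a:\mathrm{Spec}\,\CC[\epsilon]\to B$ at the origin. The result $\F_a$ is a perfect complex whose derived closed fiber is the vector bundle $F$, so it is itself a vector bundle, and a first order deformation of $F$. Its class in $\Ext^1(F,F)$ is that of the extension obtained by tensoring $\F_a$ with
$$0\longrightarrow\CC\longrightarrow\CC[\epsilon]\longrightarrow\CC\longrightarrow0$$
and pushing forward to $\X$. The same operation on $\mathcal P$ gives the extension of $\OO_{\Y}$ by itself with class $a$. By the projection formula, the first extension is the image of the second under $\Psi(\Phi(F)\otimes-)$, so the class of $\F_a$ is $\kappa(a)$. The identity $\det(1+\epsilon c)=1+\epsilon\tr(c)$, applied to transition matrices, now gives $d\delta(a)=\tr\kappa(a)$.

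It follows that $\delta$ has finite kernel, and so $\dim\Pic^0(\Y)\le\dim\Pic^0(\X)$. Exchanging $\X$ and $\Y$ gives the opposite inequality. Hence $\delta$ is an isogeny.
\end{proof}

\section{Further remarks and a question}

\noindent
{\bf Abelian varieties.}
Let $X$ be an abelian variety, $Y$ its dual, and $\Phi$ the transform defined by the Poincar\'e bundle. One can take for $F$ any ample line bundle $L$, since $\Phi(L)$ is then a nonzero vector bundle. Tensoring $\Phi(L)$ by the line bundle corresponding to $x\in X=\Pic^0(Y)$ amounts to translating $L$. So $\delta$ is, up to sign, the polarization $x\mapsto t_x^*L\otimes L^{-1}$. In particular the isogeny depends on $F$.

\medskip
\noindent
{\bf The role of tensor bundles.}
When $X$ is smooth, one can take $k=0$ in Lemma \ref{support}. Lemma \ref{scalar} is then automatic, and \S3 becomes an infinitesimal version of Abuaf's proof. This choice is not available for formal reasons in general. For instance, the stabilizer of a surface singularity of type $E_8$ has no nontrivial characters. If $H$ is the skyscraper sheaf at such a point given by a nontrivial irreducible representation, then $\Ext^*(L,H)=0$ for every line bundle $L$ on $\X$. We do not know whether a general $\Psi(\OO_y)$ can have this property.

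\begin{question}
Given an equivalence $\Phi:\D(\X)\to\D(\Y)$, is there always a line bundle $L$ on $\X$ such that $\Phi(L)$ has full support?
\end{question}

\end{document}
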